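\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\calO}{\mathcal O}
\newcommand{\calB}{\mathcal B}
\newcommand{\calI}{\mathcal I}
\newcommand{\dbar}{\bar\partial}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title{Non-special associated bundles, harmonic spinors\\ and Pfaffian divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

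\begin{document}
\maketitle

\begin{abstract}
We study the cohomology of the vector bundles associated to a general
topologically trivial principal $G$-bundle, twisted by a line bundle which is
fixed in advance. Here $G$ is a complex semisimple group and the base is an
arbitrary compact Riemann surface of genus at least two.

In the first part we prove that these bundles are non-special for every
representation without invariant vectors and every line bundle other than an
odd theta-characteristic. In particular, for any even spin structure,
vanishing thetanulls included, a general connection has no harmonic spinors
in such a representation.

The second part concerns odd theta-characteristics and the adjoint
representation of a simple group. We show that the generic number of sections
is zero or one, according to the parity of the rank. This determines which
Pfaffian sections of the square root of the anticanonical bundle of the moduli
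stack are non-zero.
\end{abstract}

\section*{Introduction}

A holomorphic vector bundle on a compact Riemann surface $\Sigma$ of genus
$g\geq 2$ is called non-special if at most one of its two cohomology groups is
non-zero, in which case the Riemann--Roch theorem computes both. A general
line bundle has this property and, by a theorem of Hirschowitz \cite{Hir} (see
also \cite[Theorem 1.2]{RT}), so does the tensor product of two general vector
bundles. Stability alone is not enough, as the examples of Raynaud \cite{Ray}
show.

Let $G$ be a connected complex semisimple group, $\V$ a representation without
invariant vectors and $M$ a line bundle on $\Sigma$. The problem we address is
whether $P(\V)\otimes M$ is non-special for a general topologically trivial
$G$-bundle $P$. If $M$ is also general, or if zero is not a weight of $\V$, a
bundle which reduces to a maximal torus gives a positive answer. The
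difficulty arises when neither holds. The zero weight space then contributes
copies of $M$ to every such bundle, and $M$ may be as special as Clifford's
theorem allows.

The case of most interest is that of a theta-characteristic $M=K^{1/2}$. The
sections of $P(\V)\otimes K^{1/2}$ are then harmonic spinors \cite{H1}, and one
is asking whether the canonical section of the determinant line bundle on the
moduli stack defines a divisor or vanishes identically. If $\V$ is orthogonal,
this section is the square of a Pfaffian, and the mod $2$ index of Atiyah
\cite{At} and Mumford \cite{Mu} may force it to vanish. The defining
representation of the orthogonal group was treated by Laszlo and Sorger
\cite[Section 7]{LS} and by Oxbury \cite{Ox}, and Anghel \cite{An} studied
generic vanishing for Dirac operators coupled to arbitrary unitary
connections. For the adjoint representation of $SL(n,\C)$, Hitchin \cite{H3}
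obtains the generic values $0$ and $1$ by considering smooth spectral curves.
The adjoint Pfaffians of other groups appear in \cite{BD,BM}. Recently, Wang
and Wen \cite{WW} proved a vanishing theorem for representations without
invariant vectors, in connection with vanishing sequences and the stability of
cohomology sheaves. We know of no earlier result which treats an arbitrary
representation together with an arbitrary prescribed line bundle.

The paper has two parts. The first deals with all representations and the
second with the adjoint one. We now describe the sections in turn.

Section \ref{background} fixes notation and reduces the cohomology of a small
deformation of a torus bundle to the kernel of a finite matrix. The linear
term of this matrix vanishes. In Section \ref{rankone} we compute the part of
the quadratic term which comes from one pair of opposite roots. It is governed
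by multiplication in the ring of functions on a divisor of $M$, and this
allows us to find its generic rank on any curve.

In Section \ref{arbitrary} we combine the contributions of the simple roots by
a positivity argument and obtain the following (this is Theorem \ref{main}).

\begin{thmA}
Let $\Sigma$ be any compact Riemann surface of genus $g\geq2$, let $\V$ be a
representation of $G$ with $\V^G=0$ and let $M$ be any line bundle on $\Sigma$
which is not an odd theta-characteristic. Then $P(\V)\otimes M$ is non-special
for a general topologically trivial $G$-bundle $P$.
\end{thmA}

No odd theta-characteristic can be allowed in this statement, since each one
fails for the adjoint representation of $SL(2,\C)$. For simply connected $G$,
every bundle is topologically trivial.

Section \ref{adjoint} is devoted to odd theta-characteristics. The quadratic
term is now degenerate, and for the adjoint representation we compute the
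cubic term on its kernel. This gives the next result (which combines Theorems
\ref{main} and \ref{odd}).

\begin{thmB}
Let $G$ be simple of rank $l$, let $M$ be any line bundle on $\Sigma$ and let
$P$ be a general topologically trivial $G$-bundle. Then $\Ad(P)\otimes M$ is
non-special, unless $l$ is odd and $M$ is an odd theta-characteristic. In that
case $h^0(\Ad(P)\otimes M)=h^1(\Ad(P)\otimes M)=1$.
\end{thmB}

For an odd theta-characteristic and an arbitrary representation we obtain only
an upper bound, and we do not treat topologically non-trivial bundles. These
points are taken up in the last section.

\section{General background}\label{background}

\subsection{Associated bundles and parity}

Throughout, $\Sigma$ is a compact Riemann surface of genus $g\geq2$ with
canonical bundle $K$, and $G$ is a connected complex semisimple group of rank
$l$ with Lie algebra $\lie g$. Representations are finite-dimensional. We
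write $P(\V)$ for the vector bundle associated to a principal $G$-bundle $P$
and a representation $\V$, and $\Ad(P)=P(\lie g)$.

Topologically trivial $G$-bundles form a smooth connected algebraic stack,
which is therefore irreducible. A property holds for a \textbf{general} bundle
if it holds on a non-empty Zariski open substack. By semicontinuity, an upper
bound for $h^0(P(\V)\otimes M)$ holds for a general $P$ as soon as it holds
for one.

A \textbf{theta-characteristic} is a square root $K^{1/2}$ of $K$. It is
\textbf{even} or \textbf{odd} according to the parity of $h^0(K^{1/2})$. We
shall use the following classical fact.

\begin{thm}[\cite{At,Mu}]\label{parity}
In a connected family of vector bundles on $\Sigma$ equipped with a
non-degenerate $K$-valued quadratic form, the parity of $h^0$ is constant.
\end{thm}

\subsection{Torus bundles}\label{torus}

Fix a maximal torus $T\subset G$ with Lie algebra $\lie t$, a representation
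$\V=\bigoplus_\lambda\V_\lambda$ and a line bundle $M$ of degree $g-1$. Put
\[
n=h^0(M)=h^1(M).
\]
Topologically trivial $T$-bundles $Q$ are parametrized by $\Pic^0(\Sigma)^l$.
Each character $\lambda$ of $T$ gives a line bundle $L_\lambda$ of degree zero
and, if $\lambda\neq0$, the map $Q\mapsto L_\lambda$ is onto $\Pic^0(\Sigma)$.
A general line bundle of degree $g-1$ has no cohomology, so we may fix $Q$
such that
\begin{equation}\label{acyclic}
H^0(L_\lambda M)=H^1(L_\lambda M)=0
\end{equation}
whenever $\lambda$ is a root or a non-zero weight of $\V$. The bundle
\[
E=Q(\V)\otimes M=\bigoplus_\lambda L_\lambda M\otimes\V_\lambda
\]
then has $H^i(E)=H^i(M)\otimes\V_0$. In particular, if $\V$ is orthogonal,
Theorem \ref{parity} gives
\begin{equation}\label{index}
h^0(P(\V)\otimes K^{1/2})\equiv h^0(K^{1/2})\dim\V_0\pmod 2
\end{equation}
for every topologically trivial $P$.

\subsection{Reduction to a finite matrix}

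Choose root vectors $e_\alpha\in\lie g$ and forms
$a_\alpha\in\Omega^{0,1}(L_\alpha)$, and let $A=\sum_\alpha a_\alpha e_\alpha$.
There is no integrability condition on a curve. Adding $A$ to the holomorphic
structure of the $G$-bundle induced from $Q$ thus gives a topologically
trivial holomorphic $G$-bundle $P_A$, and $P_A(\V)\otimes M$ is the smooth
bundle $E$ with the operator $\dbar+A$.

Choose metrics for which the weight decomposition of $E$ is orthogonal. Hodge
theory provides projections $\Pi_0$ and $\Pi_1$ onto the harmonic spaces
$H^0(E)$ and $H^1(E)$, and an operator
$\Gamma:\Omega^{0,1}(E)\to\Omega^0(E)$ with
\[
\Gamma\dbar=1-\Pi_0,\qquad \dbar\,\Gamma=1-\Pi_1,\qquad \Pi_0\Gamma=0 .
\]
These operators preserve weights, and $\Gamma=\dbar^{-1}$ on the summands of
non-zero weight. We shall only let $A$ vary in a finite-dimensional space. For
small $A$ the operator $1+\Gamma A$ is invertible on $\Omega^0(E)$, by the
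Neumann series and elliptic regularity, and we define
$\calB(A):H^0(E)\to H^1(E)$ by the convergent series
\begin{equation}\label{series}
\calB(A)=\Pi_1A(1+\Gamma A)^{-1}
=\Pi_1A-\Pi_1A\Gamma A+\Pi_1A\Gamma A\Gamma A-\cdots .
\end{equation}
This is the usual Kuranishi description of jumping cohomology (compare Green
and Lazarsfeld \cite{GL}).

\begin{lemma}\label{reduction}
For small $A$ we have $H^0(P_A(\V)\otimes M)\cong\ker\calB(A)$.
\end{lemma}

\begin{proof}
A $(0,1)$-form vanishes if and only if it is killed by $\Gamma$ and by
$\Pi_1$. Hence $(\dbar+A)\sigma=0$ is equivalent to the two equations
\[
(1+\Gamma A)\sigma=\Pi_0\sigma,\qquad \Pi_1A\sigma=0 .
\]
As $\Pi_0\Gamma=0$, the first says that $\psi=(1+\Gamma A)\sigma$ lies in
$H^0(E)$. The second then reads $\calB(A)\psi=0$.
\end{proof}

On substituting $A=\sum a_\alpha e_\alpha$ in \eqref{series} we get one term
for each finite word in the roots. Since $H^0(E)$ and $H^1(E)$ have weight
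zero, \emph{only the words whose letters add up to zero contribute}. In
particular, there is no linear term.

\section{A pair of opposite roots}\label{rankone}

In this section $M$ has degree $g-1$ and $n=h^0(M)>0$. Let $L$ be a line
bundle of degree zero such that $LM$ and $L^{-1}M$ have no cohomology. Then
$L$ is non-trivial, so $H^1(L)$ and $H^1(L^{-1})$ have dimension $g-1$.

Take $a\in\Omega^{0,1}(L)$ and $b\in\Omega^{0,1}(L^{-1})$, with classes
$\xi\in H^1(L)$ and $\eta\in H^1(L^{-1})$. For $s\in H^0(M)$ there are unique
smooth sections $u$ of $LM$ and $v$ of $L^{-1}M$ such that
\begin{equation}\label{uv}
\dbar u=as,\qquad \dbar v=bs .
\end{equation}
We define
\[
B_{\xi,\eta}:H^0(M)\to H^1(M),\qquad s\mapsto[bu+av].
\]
Replacing $a$ by $a+\dbar f$ changes $u$ to $u+fs$ and adds $\dbar(fv)$ to
$bu+av$, and similarly for $b$. So $B_{\xi,\eta}$ depends only on the two
classes, and it is bilinear in them. The values of $u$ and $v$ at the zeros of
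$s$ are also independent of the representatives.

If $M=K^{1/2}$, Serre duality turns $B_{\xi,\eta}$ into a bilinear form on
$H^0(K^{1/2})$. Let $s'$ be a second section and let $\dbar u'=as'$. Stokes'
theorem gives $\int s'av=-\int u'bs$, and so
\[
B_{\xi,\eta}(s,s')=\int_\Sigma b\,(s'u-su') .
\]
This form is skew-symmetric.

To find the rank of $B_{\xi,\eta}$ we fix the section and let the classes
vary. Let $0\neq s\in H^0(M)$ have divisor $Z$, which may be non-reduced. For
any line bundle $N$, the sequence
\[
0\to N\xrightarrow{\ s\ }NM\to NM|_Z\to0
\]
has a connecting homomorphism $\partial_s:H^0(NM|_Z)\to H^1(N)$. In Dolbeault
terms, one extends $x\in H^0(NM|_Z)$ to a smooth section $\tilde x$ of $NM$
which is holomorphic near $Z$, and then $\partial_sx=[\dbar\tilde x/s]$
(representatives of this kind are used in \cite[Section 4]{H2}). For $N=L$ and
$N=L^{-1}$ the map $\partial_s$ is an isomorphism.

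\begin{lemma}\label{product}
If $\xi=\partial_sx$ and $\eta=\partial_sy$, then
$B_{\xi,\eta}\,s=\partial_s(xy)$, where $xy\in H^0(M^2|_Z)$.
\end{lemma}

\begin{proof}
Take $a=\dbar\tilde x/s$ and $b=\dbar\tilde y/s$. The solutions of \eqref{uv}
are $u=\tilde x$ and $v=\tilde y$. Therefore
$bu+av=\dbar(\tilde x\tilde y)/s$.
\end{proof}

\begin{lemma}\label{fibres}
Every fibre of the multiplication map
\[
H^0(LM|_Z)\times H^0(L^{-1}M|_Z)\to H^0(M^2|_Z)
\]
has dimension at most $g-1$.
\end{lemma}

\begin{proof}
After trivializing the line bundles, this map is a product of multiplication
maps of rings $\C[z]/(z^m)$, where the integers $m$ add up to $g-1$. In such a
ring, the elements $x$ of order $k$, $0\leq k\leq m$, form a variety of
dimension $m-k$. For each of them, the set of solutions $y$ of $xy=c$ is empty
or an affine space of dimension $k$. So each fibre has dimension at most $m$.
\end{proof}

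\begin{prop}\label{rank}
Let $(\xi,\eta)\in H^1(L)\times H^1(L^{-1})$ be general.
\begin{enumerate}
\item If $M$ is not an odd theta-characteristic, then $B_{\xi,\eta}$ is an
isomorphism.
\item If $M$ is an odd theta-characteristic, then $\ker B_{\xi,\eta}$ is
spanned by one non-zero section $s$. Moreover, the solution $u$ of \eqref{uv}
does not vanish at any zero of $s$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c=h^1(M^2)$, so that $c=1$ if $M^2\cong K$ and $c=0$ otherwise. Consider
the closed subvariety
\[
\calI=\{([s],\xi,\eta)\ |\ B_{\xi,\eta}\,s=0\}
\subset\mathbb P(H^0(M))\times H^1(L)\times H^1(L^{-1}).
\]
For fixed $s$, the map $\partial_s:H^0(M^2|_Z)\to H^1(M)$ has cokernel
$H^1(M^2)$. Its kernel $R_s$ therefore has dimension $g-1-n+c$. By Lemma
\ref{product}, the fibre of $\calI$ over $[s]$ is the set of pairs $(x,y)$
with $xy\in R_s$. By Lemma \ref{fibres}, it has dimension at most
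$2(g-1)-n+c$. Since $[s]$ varies in dimension $n-1$, we find
\begin{equation}\label{count}
\dim\calI\leq 2(g-1)-1+c .
\end{equation}
If the general $B_{\xi,\eta}$ has a kernel of dimension $k\geq1$, then
$\dim\calI\geq2(g-1)+k-1$. Thus $k\leq c$. This proves the first item when
$M^2\not\cong K$. When $M^2\cong K$ the form $B_{\xi,\eta}$ is skew, so the
dimension of its kernel is congruent to $n$ modulo $2$. It is therefore $0$
for even $M$ and $1$ for odd $M$.

It remains to prove the last assertion. If $M^2\cong K$, then $R_s$ is the
image of $H^0(K)$. The canonical system has no base points, so the elements of
$R_s$ which vanish at some point of $Z$ form a finite union of hyperplanes in
$R_s$. Repeating the count, we see that the locus in $\calI$ where $xy$
vanishes at some point of $Z$ has dimension at most $2(g-1)-1$. It cannot
dominate $H^1(L)\times H^1(L^{-1})$. Since $u$ and $x$ take the same values at
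the points of $Z$, the assertion follows.
\end{proof}

\section{Arbitrary representations}\label{arbitrary}

Each simple root contributes to the quadratic term of \eqref{series} the
tensor product of a map $B_{\xi,\eta}$ with an endomorphism of $\V_0$. The
maps attached to different roots involve different line bundles and need not
be proportional. The following lemma shows that this does not matter.

\begin{lemma}\label{positive}
Let $B_1,\dots,B_l:H\to H'$ be isomorphisms of finite-dimensional vector
spaces. Let $C_1,\dots,C_l$ be positive semidefinite Hermitian endomorphisms
of a finite-dimensional Hermitian space $U$, with $\bigcap_i\ker C_i=0$. Then
$\sum_it_iB_i\otimes C_i$ is an isomorphism for some $t_1,\dots,t_l\in\C$.
\end{lemma}

\begin{proof}
Let $N_k=\bigcap_{i\leq k}\ker C_i$, with $N_0=U$. For $i\leq k$, the operator
$C_i$ kills $N_k$ and has image in $N_k^\perp$. We show by induction on $k$
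that $t_1,\dots,t_k$ can be chosen so that
$S_k=\sum_{i\leq k}t_iB_i\otimes C_i$ is an isomorphism from
$H\otimes N_k^\perp$ to $H'\otimes N_k^\perp$. The case $k=l$ is the lemma.

Write $N_k^\perp=N_{k-1}^\perp\oplus W$, where $W=N_{k-1}\cap N_k^\perp$. Let
$\bar C$ be the restriction of $C_k$ to $W$ followed by orthogonal projection
onto $W$. We have $W\cap\ker C_k\subset N_k\cap N_k^\perp=0$, so $\bar C$ is
positive definite. With respect to this decomposition,
\[
S_{k-1}+tB_k\otimes C_k=
\begin{pmatrix}S_{k-1}+O(t)&O(t)\\ O(t)&tB_k\otimes\bar C\end{pmatrix}.
\]
The Schur complement of the upper left block is $tB_k\otimes\bar C+O(t^2)$,
which is invertible for small $t\neq0$.
\end{proof}

Suppose now that $\V^G=0$, that $\deg M=g-1$ and that $n>0$, and fix $Q$ as in
Section \ref{torus}. Let $\alpha_1,\dots,\alpha_l$ be the simple roots. Give
$\V$ a Hermitian metric which is invariant under a compact real form of $G$
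compatible with $T$. We may choose root vectors $e_i$ and $f_i$, for $\alpha_i$
and $-\alpha_i$, which are adjoint to each other on $\V$. Their commutator
lies in $\lie t$, so on $\V_0$ we have
\[
C_i:=f_ie_i=e_if_i .
\]
Each $C_i$ is positive semidefinite, with kernel $\V_0\cap\ker e_i$. A vector
of weight zero which is killed by every $e_i$ is a highest weight vector of
weight zero, and is therefore invariant. Thus $\bigcap_i\ker C_i=0$.

Choose $a_i\in\Omega^{0,1}(L_{\alpha_i})$ and
$b_i\in\Omega^{0,1}(L_{-\alpha_i})$ with general classes, and let $B_i$ be the
corresponding map from Section \ref{rankone}. Put
$A=\sum_i(t_ia_ie_i+b_if_i)$. The only words of length two in the roots
$\pm\alpha_i$ with sum zero are $(\alpha_i,-\alpha_i)$ and
$(-\alpha_i,\alpha_i)$. Hence
\begin{equation}\label{quadratic}
\calB(\epsilon A)=-\epsilon^2\sum_it_iB_i\otimes C_i+O(\epsilon^3).
\end{equation}

\begin{thm}\label{main}
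Let $\V$ be a representation of $G$ with $\V^G=0$, let $M$ be a line bundle on
$\Sigma$ and let $P$ be a general topologically trivial $G$-bundle.
\begin{enumerate}
\item If $M$ is not an odd theta-characteristic, then $P(\V)\otimes M$ is
non-special.
\item If $M$ is an odd theta-characteristic, then
$h^0(P(\V)\otimes M)\leq\dim\V_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume first that $\deg M=g-1$. If $n=0$, the bundle $Q(\V)\otimes M$ already
has no cohomology, so let $n>0$. In the first case, each $B_i$ is an
isomorphism by Proposition \ref{rank}. Choose the $t_i$ as in Lemma
\ref{positive}. By \eqref{quadratic}, the map $\calB(\epsilon A)$ is an
isomorphism for small $\epsilon\neq0$. By Lemma \ref{reduction}, the bundle
$P_{\epsilon A}(\V)\otimes M$ has no sections.

In the second case, choose a hyperplane $H\subset H^0(M)$ which contains none
of the lines $\ker B_i$. Each skew form $B_i$ is non-degenerate on $H$. We
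apply Lemma \ref{positive} to these restrictions and find that
$\calB(\epsilon A)$ has rank at least $(n-1)\dim\V_0$. This is the required
bound.

If $\deg M<g-1$, choose an effective divisor $D$ such that $M(D)$ has degree
$g-1$ and is not a theta-characteristic. This is possible because the class of
$D$ varies in a family of positive dimension. Then
$H^0(P(\V)\otimes M)\subset H^0(P(\V)\otimes M(D))=0$ for general $P$. Finally,
if $\deg M>g-1$, we apply this to $\V^*$ and $KM^{-1}$ and use Serre duality.
\end{proof}

\begin{cor}
Let $\Sigma$ carry any Riemannian metric and any even spin structure. Let
$G_c$ be a compact connected semisimple group and $\V$ a unitary
representation without invariant vectors. Then the connections on the trivial
$G_c$-bundle which have no non-zero $\V$-valued harmonic spinors form a dense
open set.
\end{cor}

\begin{proof}
Taking the $(0,1)$-part identifies the space of connections with the complex
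affine space of holomorphic structures on the trivial $G$-bundle, where $G$ is
the complexification of $G_c$. The two halves of the Dirac operator are, up to
a constant, the $\dbar$-operator of $P(\V)\otimes K^{1/2}$ and its adjoint
\cite{H1}. The former is Fredholm of index zero and depends holomorphically on
the holomorphic structure. It is invertible at one point by Theorem
\ref{main}, and hence outside a discrete subset of each complex line through
that point. Since invertibility is an open condition, the result follows.
\end{proof}

\begin{ex}
Let $W$ be a general vector bundle of rank $r$ with trivial determinant, and
let $S^\lambda$ be a Schur functor which is non-trivial on $SL(r,\C)$. Then
$S^\lambda W\otimes M$ is non-special for any prescribed $M$ other than an odd
theta-characteristic. For $r=2$ we get a complete answer. The zero weight
space of $\Sym^k\C^2$, $k\geq1$, has dimension $0$ for odd $k$ and $1$ for
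even $k$. So, by \eqref{index} and Theorem \ref{main}, the only exception
occurs when $k$ is even and $M$ is an odd theta-characteristic, and there
$h^0=1$.
\end{ex}

\begin{rmks}
1. For general $P$, the line bundles $M\in\Pic^{g-1}(\Sigma)$ with
$H^0(P(\V)\otimes M)\neq0$ form the theta divisor of $P(\V)$. Theorem
\ref{main} says that a point common to all these divisors must be an odd
theta-characteristic.

2. The curve and the line bundle may be as special as we like. On a
hyperelliptic curve of genus $g\equiv3\pmod4$ there is an even
theta-characteristic with $(g+1)/2$ sections. Every torus bundle then has at
least $\frac12(g+1)\dim\V_0$ independent spinors, and \eqref{quadratic}
removes all of them.
\end{rmks}

\section{The adjoint representation}\label{adjoint}

From now on $G$ is simple, $\V=\lie g$ and $M=K^{1/2}$ is an odd
theta-characteristic. We fix $Q$ as in Section \ref{torus}, so that
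$H^0(E)=H^0(K^{1/2})\otimes\lie t$. The quadratic term \eqref{quadratic} now
leaves a kernel of dimension $l$. We shall remove it two dimensions at a time,
using triples of roots which add up to zero.

\subsection{A basis of roots}

\begin{lemma}\label{roots}
Let $k=\lfloor l/2\rfloor$. There is a basis $\Delta$ of $\lie t^*$ which
consists of roots $\alpha_1,\beta_1,\dots,\alpha_k,\beta_k$, together with one
further root if $l$ is odd, such that each $\gamma_i=\alpha_i+\beta_i$ is a
root.
\end{lemma}

\begin{proof}
Suppose that the roots chosen so far form a basis for the span of a set $I$ of
simple roots, starting with $I=\emptyset$. If at least two simple roots lie
outside $I$, take two of them, $\delta$ and $\beta$, at the least possible
distance in the Dynkin diagram. The interior vertices of the path between them
lie in $I$. Let $\alpha$ be the sum of $\delta$ and these interior vertices.
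The sum of the simple roots in a connected subdiagram is a root, so $\alpha$
and $\alpha+\beta$ are roots. We add $\alpha,\beta$ to our list and
$\delta,\beta$ to $I$, and repeat. If one simple root is left at the end, we
add it to the list.
\end{proof}

Note that the $\alpha_i$ no longer denote simple roots. We write
$\{h_\delta\}_{\delta\in\Delta}$ for the basis of $\lie t$ dual to $\Delta$,
and we normalize the root vectors so that
$[e_{\alpha_i},e_{\beta_i}]=e_{\gamma_i}$.

For each $\delta\in\Delta$ choose forms $a_\delta$ and $a_{-\delta}$ whose
classes are general in the sense of Proposition \ref{rank}. Let $B_\delta$ be
the resulting skew form on $H^0(K^{1/2})$, and let $s_\delta$ span its kernel.
We consider the family
\begin{equation}\label{family}
A_\epsilon=\epsilon\sum_{\delta\in\Delta}
(a_\delta e_\delta+a_{-\delta}e_{-\delta})
+\sum_{i=1}^k\bigl(\epsilon^2a_{\gamma_i}e_{\gamma_i}
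+\epsilon\,a_{-\gamma_i}e_{-\gamma_i}\bigr),
\end{equation}
where the forms $a_{\pm\gamma_i}$ are still to be chosen.

\subsection{The cubic term}

The Killing form $(\cdot,\cdot)$ gives a pairing
$\langle\psi,\omega\rangle=\int_\Sigma(\psi,\omega)$ between $\Omega^0(E)$ and
$\Omega^{0,1}(E)$. We use it to regard $\calB(A)$ as the bilinear form
$\langle\psi',\calB(A)\psi\rangle$ on $H^0(E)$. Invariance of the Killing form
and Stokes' theorem give
\begin{equation}\label{skew}
\langle\psi',A\psi\rangle=-\langle\psi,A\psi'\rangle,\qquad
\langle\Gamma\omega,\omega'\rangle=-\langle\Gamma\omega',\omega\rangle ,
\end{equation}
where the second identity holds provided that $\omega$ or $\omega'$ has no
component of weight zero. For $\psi,\psi'\in H^0(E)$ it follows that
\[
\langle\psi',\calB(A)\psi\rangle
=\langle\Gamma A\psi,A\psi'\rangle
+\langle\Gamma A\psi',A\Gamma A\psi\rangle+O(A^4),
\]
and both of the displayed terms are skew in $\psi$ and $\psi'$. We may
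therefore write
\[
\calB(A_\epsilon)=-\epsilon^2\calB_2+\epsilon^3\calB_3+O(\epsilon^4),
\]
with $\calB_2$ and $\calB_3$ skew.

Call the power of $\epsilon$ attached to a word its \textbf{order}. Every root
in \eqref{family} lies in one of the planes spanned by $\alpha_i,\beta_i$, or
on the line spanned by the extra root. These subspaces are independent. So a
word with sum zero splits into subwords with sum zero, one for each subspace,
and a non-empty subword has order at least two. The words of order at most
three with sum zero are thus the permutations of
\[
(\delta,-\delta),\ \delta\in\Delta,\quad\text{of order two},\qquad
(\alpha_i,\beta_i,-\gamma_i)\ \text{and}\ (\gamma_i,-\gamma_i),
\quad\text{of order three}.
\]
The words of order two give
\[
\calB_2(s\otimes h,s'\otimes h')=\sum_{\delta\in\Delta}
(e_\delta,e_{-\delta})\,B_\delta(s,s')\,\delta(h)\,\delta(h').
\]
Hence the kernel $N$ of $\calB_2$ has the basis
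$\psi_\delta=s_\delta\otimes h_\delta$, $\delta\in\Delta$.

If $\delta\neq\alpha_i,\beta_i$, then $h_\delta$ commutes with all the root
vectors in the $i$-th plane. The words in that plane then contribute nothing
when $\psi_\delta$ is one of the two arguments. The restriction of $\calB_3$
to $N$ is therefore block diagonal. It has one skew $2\times2$ block for each
$i$, and a zero block of size one if $l$ is odd. The $i$-th block depends on
$a_{\pm\gamma_i}$ and not on $a_{\pm\gamma_j}$ for $j\neq i$.

\begin{prop}\label{cubic}
The forms $a_{\pm\gamma_i}$ can be chosen so that
$\calB_3(\psi_{\alpha_i},\psi_{\beta_i})\neq0$.
\end{prop}

\begin{proof}
We drop the index $i$ and write $s=s_\alpha$ and $s'=s_\beta$. Put
\[
A^+=a_\alpha e_\alpha+a_\beta e_\beta+a_\gamma e_\gamma,\qquad
\Psi=\sum_{j\geq0}(-\Gamma A^+)^j\psi_\alpha,\qquad
\Psi'=\sum_{j\geq0}(-\Gamma A^+)^j\psi_\beta .
\]
These sums are finite and their terms with $j>0$ have non-zero weights, so
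$\Psi$ and $\Psi'$ are killed by $\dbar+A^+$. The words of order three in our
plane are exactly the words with sum zero which contain $-\gamma$ once and
whose other letters are among $\alpha,\beta,\gamma$. By \eqref{skew}, each
factor $A^+\Gamma$ which stands to the left of the letter $-\gamma$ can be
moved to the other side of the pairing, where it becomes $\Gamma A^+$. This
gives
\[
\calB_3(\psi_\alpha,\psi_\beta)
=\langle\Psi',a_{-\gamma}[e_{-\gamma},\Psi]\rangle
=(e_{-\gamma},e_\gamma)\int_\Sigma a_{-\gamma}\,w ,
\]
where $w\in\Omega^0(L_\gamma K)$ is the coefficient of $e_\gamma$ in
$[\Psi,\Psi']$. The section $w$ does not depend on $a_{-\gamma}$, so it
suffices to choose $a_\gamma$ such that $w\neq0$.

Since $\beta(h_\alpha)=\alpha(h_\beta)=0$, we have
\[
\Psi=s\,h_\alpha+u\,e_\alpha+p\,e_\gamma+\cdots,\qquad
\Psi'=s'h_\beta+u'e_\beta+p'e_\gamma+\cdots,
\]
where the omitted terms have weights $m\alpha+m'\beta$ with $m,m'\geq0$ and
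$m+m'\geq3$. The coefficients satisfy
\[
\dbar u=a_\alpha s,\qquad \dbar u'=a_\beta s',\qquad
\dbar p=a_\gamma s+a_\beta u,\qquad \dbar p'=a_\gamma s'-a_\alpha u',
\]
and we find
\[
w=sp'-s'p+uu' .
\]

Suppose first that $s$ and $s'$ are proportional. They have a common zero,
because $\deg K^{1/2}=g-1>0$. At that point $w=uu'$, which is non-zero by the
second item of Proposition \ref{rank}.

Suppose now that $s$ and $s'$ are not proportional. Let $q$ be a smooth
section of $L_\gamma K^{1/2}$ which is holomorphic and non-vanishing near the
zeros of $s$. Changing $a_\gamma$ from $0$ to $\dbar q/s$ leaves $u$ and $u'$
fixed, adds $q$ to $p$ and adds some smooth section $q'$ to $p'$. It therefore
adds $sq'-s'q$ to $w$. If this were zero, then $s'/s$ would equal $q'/q$ near
the zeros of $s$. The meromorphic function $s'/s$ would have no poles and
would be constant, contrary to our assumption. So $w\neq0$ for at least one of
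the two choices of $a_\gamma$.
\end{proof}

\begin{thm}\label{odd}
Let $G$ be simple of rank $l$ and let $K^{1/2}$ be an odd
theta-characteristic. For a general topologically trivial $G$-bundle $P$,
\[
h^0(\Ad(P)\otimes K^{1/2})=
\begin{cases}0&\text{if $l$ is even},\\ 1&\text{if $l$ is odd}.\end{cases}
\]
\end{thm}

\begin{proof}
Choose the forms $a_{\pm\gamma_i}$ as in Proposition \ref{cubic}, so that
$\calB_3|_N$ has rank $2k$. The form
$\epsilon^{-2}\calB(A_\epsilon)=-\calB_2+\epsilon\calB_3+O(\epsilon^2)$ is
non-degenerate on a complement of $N$ for small $\epsilon$. Its Schur
complement on $N$ is $\epsilon\calB_3|_N+O(\epsilon^2)$. For small
$\epsilon\neq0$, the kernel of $\calB(A_\epsilon)$ thus has dimension at most
$l-2k\leq1$. By Lemma \ref{reduction} and semicontinuity,
$h^0(\Ad(P)\otimes K^{1/2})\leq1$ for general $P$. By \eqref{index}, this
number is congruent to $l$ modulo $2$.
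\end{proof}

Let $G$ be simply connected. Each theta-characteristic defines a Pfaffian line
bundle on the moduli stack of $G$-bundles, whose square is the anticanonical
bundle. It has a \textbf{Pfaffian section}, which vanishes at $P$ exactly when
$H^0(\Ad(P)\otimes K^{1/2})\neq0$ (see \cite[Section 7]{LS} and
\cite[Section 4]{BD}). Theorems \ref{main} and \ref{odd} give the following.

\begin{cor}
Let $G$ be simple and simply connected. On every compact Riemann surface of
genus at least two, the Pfaffian section attached to $K^{1/2}$ vanishes
identically if and only if $K^{1/2}$ and the rank of $G$ are both odd.
\end{cor}

\begin{ex}
For the groups $G_2$, $F_4$, $E_6$ and $E_8$, all the $2^{2g}$ Pfaffian
sections define divisors. For $E_7$, exactly the $2^{g-1}(2^g+1)$ even ones
do.
\end{ex}

\begin{ex}
Let $G=Sp(2m,\C)$, $m\geq2$, and let $\V=\Lambda^2_0\C^{2m}$ be the primitive
part of the exterior square. For a symplectic bundle of the form
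$W\oplus W^*$, the associated bundle is
$\Lambda^2W\oplus\Lambda^2W^*\oplus\End_0W$. Let $W$ be general of degree zero
and let $K^{1/2}$ be odd. After twisting by $K^{1/2}$, the first two summands
have no cohomology, as one sees by taking $W$ to be a sum of general line
bundles. The third has at most one section by Theorem \ref{odd}. Since
$\dim\V_0=m-1$, it follows from \eqref{index} that the generic value of
$h^0(P(\V)\otimes K^{1/2})$ is $0$ for odd $m$ and $1$ for even $m$.
\end{ex}

\section{Further questions}

We close with two cases which the results above do not settle.

\begin{enumerate}
\item \textbf{Odd theta-characteristics and other representations.} Let $\V$
be irreducible and non-trivial. One may ask whether the generic value of
$h^0(P(\V)\otimes K^{1/2})$ is always zero, except when $\V$ is orthogonal and
\eqref{index} forces it to be one. In general we have proved only the bound
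$\dim\V_0$. The quadratic term is always degenerate for odd $K^{1/2}$ with one
section, and we know no substitute for Lemma \ref{positive} for the cubic
term.

\item \textbf{Other topological types.} If $G$ is not simply connected, the
other components of the moduli stack contain no torus bundle of degree zero.
One could start from a bundle with abelian monodromy not contained in a torus.
The finitely many torsion line bundles which then appear cannot be moved off
the theta divisor, and for special $M$ the series \eqref{series} may acquire a
linear term. It would be interesting to know which line bundles are
exceptional on these components.
\end{enumerate}

\end{document}
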